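# Exact Statistics of the Nonlinear Effect on Lasing in a Random Medium

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how a third-order nonlinearity with arbitrary response time changes the stationary output of a long one-dimensional random laser. The nonlinearity sweeps the lasing frequency through the transmission spectrum of the surrounding disorder, while the size of the mode stays fixed. From the wave equation we derive the pump–output characteristic, its limiting probability law, and the probability that the output is enhanced. For a Kerr shift of $N$ mean mode spacings, and negligible dispersion of the localization length, this probability is $e^{-N}/2$ for either sign of the nonlinearity. It keeps this value down to response times far below the mode lifetime. On a shorter time scale, which we identify, two-photon absorption takes over and a positive nonlinearity lowers the output.

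---

A strongly scattering medium with gain lases in its Anderson-localized modes [1]. Steady-state laser theory describes such open systems above threshold [2], and gain saturation has been found to leave localized modes almost intact [3]. An intensity-dependent refractive index is less well understood. Liu, Yamilov, Ling, Xu and Cao [4] simulated random stacks with a Kerr nonlinearity of response time $\tau_0$ and proposed two rules. If $\tau_0$ is at least comparable to the mode lifetime $\tau_c$, the output follows the change in mode size. If $\tau_0\ll\tau_c$, a positive nonlinearity always raises the output. To our knowledge neither rule has been derived, and the statistics of the effect are unknown.

Related work has shown that the Kerr effect makes driven localized modes bistable [5] and modifies the lasing condition of a uniform slab [6]. A Kerr shift combined with a dispersive mirror gives an intensity-dependent loss [7], and localized modes hybridize when tuned through one another [8]. Width shifts under a linear perturbation have a known distribution in chaotic cavities [9]. Closest to the statistical part of our work is the Cauchy law for the logarithmic energy derivative of the transmission of a localized wire [10], whose general origin is explained in Ref. [11].

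Here we solve the stationary single-mode problem for the stacks of Ref. [4] in the limit of large length, at arbitrary disorder strength. We give the model and the two results first. The derivation proceeds from the passive stack to the nonlinear one. We then compare with the two rules, neither of which holds in this limit.

The sample occupies $0<x<L$ and has $n$ cells. Each cell consists of a gain layer with $\epsilon=1$ and a Kerr layer with a fixed $\epsilon>1$. Their thicknesses $a_j$ and $b_j$ are independent. Each of the two has a bounded probability density on a compact interval of positive lengths. We call the union of the gain layers $A$ and that of the Kerr layers $B$, and set the speed of light to one. Either both ends are open ($\nu=2$), or a mirror imposes $u(L)=0$ ($\nu=1$).

The nonlinear polarization of Ref. [4] is $\chi EG$, with $\tau_0\dot G=E^2-G$. We insert $E=ue^{-i\omega t}+{\rm c.c.}$, keep the component at $\omega$, and add a saturable gain of strength $D$:

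$$
u''+\omega^2(\epsilon+W)u=0,\qquad W=\chi\zeta|u|^2\,1_B-\frac{iD\,1_A}{1+|u|^2},\qquad \zeta=2+\frac1{1-2i\omega\tau_0}.\tag{1}
$$

Waves are outgoing at the open ends. Our results concern Eq. (1). As in Ref. [4], the output is measured by the energy $U=\int\epsilon|u|^2dx$. Threshold solutions are those with $U\to0$ at finite $u/\sqrt U$.

Let $\gamma(\omega)$ be the Lyapunov exponent and $\rho(\omega)$ the density of modes of the passive stack, both per cell. The mean mode spacing is $1/n\rho$. We take $\chi=\chi_0/n$ with $\chi_0\ne0$ fixed, so that the Kerr shift is comparable to this spacing.

The gain line is represented by a window $|\omega-\omega_0|<w/n$. Its center $\omega_0$ is drawn uniformly from a compact interval $J$ of positive frequencies on which $\rho>0$ almost everywhere. From now on $\gamma$, $\gamma'$ and $\rho$ are evaluated at $\omega_0$. Close the open ends by $u'=0$, and among the passive modes in the window select the one centered farthest from an open end. To exponential accuracy it is the longest-lived. Call it $\psi$, with frequency $\omega_*$ and $\int\epsilon\psi^2=1$.

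All limits are taken as $n\to\infty$ and then $w\to\infty$. "With high probability" (w.h.p.) means with probability tending to one.

Let $D_{\rm th}$ be the threshold of this mode, and let $\tau_c=U/\sum_{\rm open\ ends}|u|^2$ at threshold. Define

$$
\kappa=\frac{\omega_*\chi\,{\rm Re}\,\zeta}{2}\int_B\psi^4,\qquad
\Phi(U)=\frac{\int_A\psi^2/(1+U\psi^2)}{\int_A\psi^2},\qquad
\eta=\frac{4\omega_*\tau_0\,\kappa\tau_c}{3+8\omega_*^2\tau_0^2}.\tag{2}
$$

We measure detuning from $\omega_*$ by a variable $s$, in mean spacings and in the direction of the Kerr shift. The *barrier* is the part of the sample between the mode and its nearest exit. Let $s_j$ be the detunings of its eigenfrequencies, and $s_j'$ those of the part on the far side of the mode. The cuts are specified below.

**Result A.** *Fix $K$. W.h.p. the following holds for all $\tau_0\in[0,\infty]$ and all $U_1\le K$ such that $|\eta|U_1\le K$ and $[0,n\rho|\kappa|U_1]$ lies at distance at least $1/K$ from all $s_j,s_j'$. A connected family of solutions with $U\le U_1$ joins the threshold to $U=U_1$. On every such family, up to a constant phase,*

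$$
\omega=\omega_*-\kappa U+o(1/n),\qquad u=\sqrt U\,[\psi+o(1)],\tag{3}
$$

$$
\frac{D}{D_{\rm th}}=\frac{R_n(n\rho|\kappa|U)+\eta U}{\Phi(U)}+o(1).\tag{4}
$$

*The error in $u$ is small both uniformly and in $L^2$. The function $R_n$, the relative leakage rate, does not depend on $\tau_0$. Given $\omega_0$, the sets $\{s_j\}$ and $\{s_j'\}$ converge in law to independent Poisson processes of densities $1/\nu$ and $1-1/\nu$, independent of $\int_B\psi^4$ and $\Phi$. Jointly with them, $R_n$ converges to*

$$
R(s)=e^{2\pi\beta s/\nu}\lim_{\Lambda\to\infty}\prod_{|s_j|<\Lambda}\Big(1-\frac{s}{s_j}\Big)^{-2},\qquad \beta={\rm sgn}(\chi)\frac{\gamma'}{\pi\rho}.\tag{5}
$$

Now raise the pump to $pD_{\rm th}$, with $p>1$ fixed. Let $U_p$ be the largest energy connected to threshold through solutions with $D\le pD_{\rm th}$. Without the Kerr term it is $U_0+o(1)$, where $p\Phi(U_0)=1$. Put

$$
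N=n\rho|\kappa|U_0,\qquad \mu=\eta U_0,\qquad \tau_*=\frac{|\kappa|U_0}{2\omega_*}\,\tau_c .\tag{6}
$$

For $\omega_*\tau_0\gg1$ we have $\mu={\rm sgn}(\chi)\,\tau_*/\tau_0$ to leading order.

**Result B.** *Let $\tau_0/\tau_*$ have a prescribed value in $(0,\infty]$, or let $\tau_0=0$. The probability that $U_p>U_0$ is, up to $o(1)$, the average over $N$ and $\beta$ of*

$$
P=e^{-N}\left\{\frac12+\frac1\pi\int_0^\infty\frac{dq}{q}\,\sin\!\Big[q\Big(\ln(1-\mu)-\frac{2\pi\beta N}{\nu}\Big)\Big]\,e^{(N/\nu)(1-2\pi q\coth2\pi q)}\right\}\tag{7}
$$

*for $\mu<1$, and of $P=0$ for $\mu\ge1$. In particular, $P=e^{-N}/2$ when $\beta=\mu=0$. If $\chi>0$ and $\tau_0\in(0,\infty)$ is independent of $n$, then $U_p<U_0$ w.h.p.*

We begin the derivation with the passive stack. Angular brackets denote disorder averages, and $C,c$ are positive constants. "Negligible" means smaller than every power of $1/n$. Put $h=\lceil\ln^2n\rceil$ and $m=h^2$. For a real solution write

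$$
\mathbf u=(u,u'/\omega)=r(\cos\theta,-\sin\theta),\qquad \theta'=\omega(\epsilon\cos^2\theta+\sin^2\theta).
$$

The amplitude $r$ is constant in a gain layer and changes by a bounded factor across a cell. Let $r_j,\theta_j$ be the values after $j$ cells.

The closed group generated by the one-cell transfer matrices contains all rotations and a non-orthogonal matrix, so it is $SL(2,\mathbb R)$. By the theorems of Furstenberg and Le Page in their uniform form [12], $\gamma$ is positive and continuous, and for each $\varepsilon>0$

$$
{\rm Prob}\big(|\ln(r_j/r_0)-\gamma(\omega)j|>\varepsilon j\big)\le Ce^{-cj}.\tag{8}
$$

This holds uniformly in $\theta_0$ and for $\omega$ in compact subsets of $(0,\infty)$.

Our first task is the level statistics of a stack of $\ell$ cells, where $\ell$ is of order $n$. Poisson statistics are well known for related models [13], and we adapt the usual block argument. Consider two phases at frequencies $\omega$ and $\omega+\delta$, with $0\le\delta=O(1/n)$. Let $\Delta_j$ be their difference and $\|\Delta_j\|$ its distance to $\pi\mathbb Z$.

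The phase $\theta_j$ increases with each thickness $d$, and its total variation in $d$ is bounded because the flow commutes with shifts by $\pi$. Hence $\langle\partial_d\theta_j\rangle\le C$. Scale invariance gives $\omega\partial_\omega\theta_j=\sum_d d\,\partial_d\theta_j$, and $\partial\theta_j/\partial\theta_0$ is at most $C$ times the derivative in the first thickness. Therefore

$$
\langle|\Delta_j-\Delta_0|\rangle\le C(\|\Delta_0\|+j\delta).\tag{9}
$$

In particular ${\cal N}(\omega)=\lim\theta_j/\pi j$ is locally Lipschitz, and $\rho={\cal N}'$ exists almost everywhere. If $\omega a_j$ is uniform on an interval longer than $\pi$, as in Ref. [4], then $\langle\partial\theta/\partial a_j\rangle\ge c$, so $\rho>0$.

At equal frequencies, constancy of the Wronskian and Eq. (8) give $\langle\|\Delta_h\|\rangle\le Ce^{-ch}$. Thus a phase forgets its initial value within $h$ cells. Now take $\Delta_0=0$. Restarting both phases from zero $h$ cells before cell $j$, and using Eq. (9), gives $\langle\|\Delta_j\|\rangle\le Ch/n$ for every $j$.

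Divide the stack into blocks of $m$ cells. Let $\Delta^{(i)}\ge0$ be the difference accumulated in block $i$ by a pair restarted from zero at its entrance. These variables are independent. Each differs from the true increment by $O(h/n)$ in the mean: Eq. (9) bounds both increments over the first $h$ cells, and after that the true and restarted phases agree modulo $\pi$ up to a negligible mean error. Averaging over infinitely many blocks gives

$$
\langle\Delta^{(i)}\rangle=\pi m[{\cal N}(\omega+\delta)-{\cal N}(\omega)]+O(h/n).
$$

The difference cannot decrease through a multiple of $\pi$. By Eq. (9) it reaches $\pi$ within a block with probability $O(m\delta)$, and it overshoots in that cell by at most $C\delta$. Applying Eq. (9) from that cell onward gives $\langle(\Delta^{(i)}-\pi)_+\rangle=O(m^2\delta^2)$.

Hence, for $\omega=\omega_0+O(1/n)$, the variable $\Delta^{(i)}/\pi$ equals a Bernoulli variable of mean $\rho m\delta$ up to a mean error $o(m/n)$. Differences over adjacent frequency intervals add, so two of them are nonzero in the same block only with probability $o(m/n)$. Summing over blocks, we find that $[\theta_\ell(\omega_0+z/\ell)-\theta_\ell(\omega_0)]/\pi$ converges, at any finite set of $z$, to a Poisson counting process of density $\rho$.

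The phase is monotone in $z$, and the last layer gives $\theta_\ell(\omega_0)$ a bounded density modulo $\pi$. Using a fine grid in $z$, we obtain two facts. They hold for Dirichlet or Neumann ends and for either direction of propagation.

(I) The scaled eigenfrequencies $z_j$ converge to a Poisson process of density $\rho$.

(II) On bounded sets of $z$ at a fixed distance from the $z_j$, the final phase equals $\theta_\ell(\omega_0)+O(n^{-1/2})$ modulo $\pi$, w.h.p.

Next we need the amplitude. Let $v(\omega)$ be the final value of the solution that starts from $\mathbf u=(1,0)$. It is an even entire function of exponential type, so $v=\prod_j(1-\omega^2/\Omega_j^2)$. Let $z_j$ run over $\ell(\pm\Omega_j-\omega_0)$. We claim that in law, locally uniformly in complex $z$,

$$
\frac{v(\omega_0+z/\ell)}{v(\omega_0)}\to e^{\gamma'z}\lim_{\Lambda\to\infty}\prod_{|z_j|<\Lambda}\Big(1-\frac z{z_j}\Big).\tag{10}
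$$

Equation (9) bounds the mean number of $z_j$ per unit interval near $J$, and there are at most $C\ell\Omega$ zeros in $[0,\Omega]$. Hence $\langle\sum_{|z_j|>\Lambda}z_j^{-2}\rangle\le C/\Lambda+C/\ell$. Distant zeros can therefore affect only the linear term in the exponent.

To find that term we adapt an idea of Ref. [11]. The function $F_\ell=-v'/\ell v$ maps the upper half-plane into itself. There it converges almost surely to $F(\omega)=\int2\omega(\Omega^2-\omega^2)^{-1}d{\cal N}(\Omega)$. The boundary value of $F$ is $-\gamma'+i\pi\rho$ almost everywhere, by the Thouless formula $\gamma=\int\ln|1-\omega^2/\Omega^2|\,d{\cal N}$ [14], which is the limit of the product for $v$.

For $t,y>0$, the functions $g_\ell(\omega)=\exp[itF_\ell(\omega+iy/\ell)]$ are analytic, bounded by one, and converge to $g=e^{itF}$. By the Poisson representation their boundary values converge weakly, so

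$$
\int_J|g_\ell-g|^2\,d\omega_0=\int_J\big(|g_\ell|^2-e^{-2\pi t\rho}\big)\,d\omega_0+o(1).
$$

By (I) and the tail bound, ${\rm Im}\,F_\ell(\omega_0+iy/\ell)=\sum y/(z_j^2+y^2)$ tends to $\pi\rho$ in probability as $\ell\to\infty$ and then $y\to\infty$. The right side thus vanishes in the mean. Since $\int_0^\infty e^{-t}e^{itF}dt=1/(1-iF)$, it follows that $F_\ell(\omega_0+iy/\ell)\to-\gamma'+i\pi\rho$ in probability.

The left side of Eq. (10) is exactly

$$
e^{-z\,{\rm Re}F_\ell(\omega_0+iy/\ell)}\prod_j\Big(1-\frac z{z_j}\Big)e^{zz_j/(z_j^2+y^2)} .
$$

This product converges absolutely and passes to the Poisson limit. In that limit the symmetric sum $\sum z_j/(z_j^2+y^2)$ has mean zero and variance $\pi\rho/2y$. Letting $y\to\infty$ proves Eq. (10).

An outgoing wave starts instead from $(1,-i)$. Let $\mathbf v$ be the final vector of the solution above, and let $Mv$ be the final value of the solution starting from $(0,1)$. By the Wronskian, the outgoing wave arrives as

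$$
(1-iM)\,\mathbf v-i\,(0,1/v).\tag{11}
$$

The last term is exponentially small by Eqs. (8) and (10). The number $M$ is the cotangent of the phase at the entrance of the solution that vanishes at the other end. By (II) for the reversed stack, $M$ is bounded in probability and constant up to $o(1)$ away from the $z_j$.

We now turn to the shape of the modes, using a change of variables of the Kunz–Souillard type [15]. Let $r(i)$ be the amplitude of a normalized mode in gain layer $i$. Then $\sum_ir(i)^2$ lies between two constants, and $\partial\omega/\partial a_i=-\omega r(i)^2/2$.

At given $\omega$, at most $C$ values of $a_i$ produce a mode. The ratios $r(j)/r(i)$ are those of the two solutions launched from the ends toward layer $i$, and do not depend on $a_i$. Changing variables from $a_i$ to $\omega$ gives, for any function $f\ge0$ of $\omega$ and these ratios,

$$
\Big\langle\sum_{\rm modes}r(i)^2f\Big\rangle\le C\int d\omega\,\langle f\rangle_\omega ,\tag{12}
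$$

where the average on the right is taken at fixed frequency.

By Eq. (8), $\sum_jr(j)/r(i)$ is bounded in probability at fixed frequency. Sum Eq. (12) over $i$. It shows that, with probability close to one for large $K'$, all modes in an interval of width $O(1/n)$ have $\sum_jr(j)\le K'$. For such a mode $\max|\psi|\ge c/K'$ and $(1+CU)^{-1}\le\Phi(U)\le CK'/\sqrt U$. Thus $n|\kappa|$, $U_0$ and $N$ are bounded above and below.

Let the maximum of $|\psi|$ lie at $x_c$, in cell $i$. We call this the center. Since $r(i)\ge c/K'$, Eqs. (8) and (12) show that all these modes obey, w.h.p.,

$$
\ln\frac{r(j)}{r(i)}=-[\gamma+o(1)]\,|j-i|\quad{\rm for}\ |j-i|\ge h,\tag{13}
$$

$$
r(j')\le n^{1/20}r(j)\quad{\rm for}\ j\ {\rm between}\ j'\ {\rm and}\ i,\ |j'-i|\le m .\tag{14}
$$

For Eq. (14), note that a violation needs $|j-j'|\ge c\ln n$, so each of the $O(m^2)$ pairs violates it with probability $O(n^{-c})$. Equation (12) also shows that w.h.p. no center lies within $2h$ cells of a block boundary. The same statements hold for the modes of the isolated blocks.

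The selection of $\psi$ does not bias its barrier. To see this, call a block *resonant* if, when isolated, it has a mode in the window. By Eq. (13), a block mode solves the equation of the whole sample with negligible error, and conversely. By (I), the sample frequencies near the window are w.h.p. more than $n^{-2}$ apart. The spectral theorem then pairs block modes with sample modes one to one, with negligible differences in frequency and profile.

Apply this pairing and (I) to stretches that are small fixed fractions of the sample. It follows that a block is resonant with probability $(2\rho wm/n)[1+o(1)]$. It also follows that w.h.p. no two window modes lie in the same block or in mirror-image blocks.

Examine the blocks in order of decreasing distance from the open ends, and stop at the first resonant one, $[x_-,x_+]$. It contains $\psi$ and lies, w.h.p., within $nw^{-2/3}$ cells of the deepest point. It is distributed as a block conditioned to be resonant, so $K'$ can be chosen independently of $w$.

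Orient the sample so that the nearest exit is $x=0$. The barrier is $[0,x_-]$ and the far side is $[x_+,L]$, each with $u=0$ at its cut. The barrier has not been examined. It is therefore an independent stack of $\ell$ cells, with $\ell/n\to1/\nu$. In terms of its function $v$, define

$$
R_n(s)=\left[\frac{v(\omega_*)}{v(\omega_*-{\rm sgn}(\chi)\,s/n\rho)}\right]^2 .
$$

A given block is resonant with probability at most $Cwm/n$, uniformly in $\omega_0$ and independently of the stacks on its two sides. A sum over blocks shows that the w.h.p. statements proved above hold on both sides of the selected block. The limit (10) is invariant under an independent shift of the reference frequency. This proves Eq. (5) and the law of the $s_j$.

The far side has an inner part of $O(nw^{-2/3})$ cells. For $\nu=2$ it also has an unexamined outer part, the mirror image of the barrier. By Eq. (9), the inner part changes the phase difference across a bounded range of $s$ by $O(w^{-2/3})$ in the mean. Summed over the $O(w^{1/3})$ resonant blocks expected within $nw^{-2/3}$ cells of the deepest point, this still tends to zero. Hence the $s_j'$ are asymptotically the levels of the outer part alone, which gives their law.

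We can now construct the nonlinear solutions. Let $\mathbf u$ be a real passive solution of amplitude $r$, and $\mathbf u^\perp$ its rotation by $\pi/2$. Any other passive solution is $c_1\mathbf u+c_2\mathbf u^\perp/r^2$, with $c_2$ constant and $|c_1'|\le C|c_2|/r^2$. So the transfer matrix obeys

$$
\|T(x,x')\|\le\frac{r(x)}{r(x')}+\frac{r(x')}{r(x)}+C\,r(x)r(x')\int_{x'}^xr^{-2}.\tag{15}
$$

Suppose that $r(x')\le Hr(x)$ whenever $x'\le x$ in a stretch of $j$ cells. Then $\|T\|\le Qr(x)/r(x')$, with $Q=CjH^2$. By the Duhamel formula and Gronwall's inequality, a relative initial error $e_0$ and a perturbation $W$ produce a relative error of at most

$$
C\Big(Qe_0+Q^2\!\int|W|\Big),\tag{16}
$$

provided this quantity is small. When $W$ depends on the field, the bound is continued in $x$ in the usual way.

Write $u=\sqrt I\,\phi$, and launch an outgoing solution from $x=0$ with

$$
\phi(0)=\frac{\alpha_-\,\psi(x_-)}{(1-iM)\,v(\omega)} .
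$$

Here $\alpha_-$ is close to one, $D$ is exponentially small, and $\omega=\omega_*+O(1/n)$ stays at least $c/n$ from the levels of both sides.

In the barrier, use the solution starting from $(1,0)$ as the reference. Cutting it off smoothly near $x$ gives a trial function with norm at least $cr(x')$ and residual at most $Cr(x)$. Since $\omega$ is $c/n$ from the spectrum, $H\le Cn$ and $Q\le Cn^3$. By Eq. (13), $\psi(x_-)$ is negligible. Hence so are $\phi$, $W$ and the error (16) throughout the barrier. By Eq. (11) and (II), the solution reaches $x_-$ as $\alpha_-(\psi,\psi'/\omega_*)$, with relative error $O(n^{-1/2})$.

From $x_-$ to $x_c$, use $\psi$ as the reference. Equation (14) gives $Q\le Cmn^{1/10}$. The detuning and $W$ are $O(1/n)$, so the error (16) is $O(mn^{-2/5}+m^3n^{-4/5})=o(1)$. Thus $\phi=\alpha_-\psi+o(r)$ up to the center. The same construction from $x=L$, with a parameter $\alpha_+$, gives the right half. At a mirror one launches the real solution instead of the outgoing one.

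Multiply each half by a constant so that it equals $\psi(x_c)$ at $x_c$, and let $Y$ be the jump of the derivative there. We have a solution of Eq. (1) when both constants have modulus one and $Y=0$. Green's identity over the block gives, up to negligible terms,

$$
\psi(x_c)Y=\int[(\omega^2-\omega_*^2)\epsilon+\omega^2W]\,\phi\psi .\tag{17}
$$

The flux balance is exact:

$$
\omega^{-1}\psi(x_c)\,{\rm Im}\,Y=\sum_{\rm open\ ends}|\phi|^2+\omega\int|\phi|^2\,{\rm Im}\,W .\tag{18}
$$

Put $\Gamma=\psi(0)^2/(1+M^2)$, with $M$ taken at $\omega_*$, and $D_0=\Gamma/(\omega_*\int_A\psi^2)$. By Eq. (13), $\Gamma$ is exponentially small, and the flux through the far end is exponentially smaller still. Introduce unknowns $\sigma$ and $\lambda$ by

$$
\omega=\omega_*-\kappa I+\frac\sigma n,\qquad \frac D{D_0}=\frac{R_n(n\rho|\kappa|I)+\eta_0I}{\Phi(I)}+\lambda,\qquad \eta_0=\frac{2\kappa\,{\rm Im}\,\zeta}{\Gamma\,{\rm Re}\,\zeta}.
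$$

Take the two modulus conditions, the real part of Eq. (17) times $n/2\omega_*$, and Eq. (18) divided by $-\Gamma\Phi$. Uniformly in $I$ and $\tau_0$, they read

$$
\alpha_\pm-1=o(1),\qquad \sigma=O(|\alpha_\pm-1|)+o(1),\qquad \lambda=O(|\alpha_\pm-1|+|\sigma|)+o(1).\tag{19}
$$

The right sides map a small box with suitably graded sides into its interior. Browder's theorem [16] states that the fixed points of a continuous family of self-maps of a box, indexed by an interval, contain a connected set meeting both ends of the interval. This gives the family in Result A. No connected family can leave the box, because its boundary contains no solution. Inside the box, Eq. (19) forces all four unknowns to be $o(1)$.

The solution at $I=0$ is unique. For two such solutions, Green's identity gives $(\omega^2-\tilde\omega^2)[1+o(1)]=i(\omega^2D-\tilde\omega^2\tilde D)[\int_A\psi^2+o(1)]$, so both real differences vanish. Finally, $U/I$, $D_{\rm th}/D_0$ and $\Gamma\tau_c$ all tend to one, so $\eta_0$ may be replaced by $\eta$. This proves Result A.

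For Result B, suppose first that $[0,N]$ contains no $s_j$ or $s_j'$. This has probability $e^{-N}$. On that interval $(\ln R)''=2\sum(s-s_j)^{-2}>0$, so the numerator of Eq. (4) is convex in $U$. It equals one at $U=0$.

If $R(N)+\mu<1$, the required pump stays below $pD_{\rm th}$ up to and slightly beyond $U_0$, so $U_p>U_0$. If $R(N)+\mu>1$, it exceeds $pD_{\rm th}$ before $U_0$ is reached, so $U_p<U_0$.

A point $s_j$ outside $[0,N]$ contributes $\xi=-2\ln(1-N/s_j)$ to $\ln R(N)$. These contributions form a Poisson process with the even density $N/[8\nu\sinh^2(\xi/4)]$. Since

$$
\int_{-\infty}^\infty\frac{1-\cos q\xi}{8\sinh^2(\xi/4)}\,d\xi=2\pi q\coth2\pi q-1,
$$

the conditional characteristic function of $\ln R(N)$ is $\exp[(N/\nu)(2\pi i\beta q+1-2\pi q\coth2\pi q)]$. Fourier inversion at $\ln(1-\mu)$ gives Eq. (7).

It remains to show that a level in $[0,N]$ forces $U_p<U_0$. If the first one is an $s_j$, this follows from the pole of $R$ in Eq. (4).

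Suppose it is an $s_j'$, so that $\nu=2$. Follow the solutions with $D\le pD_{\rm th}$ and $U\le U_0$, assuming that $\omega-\omega_*$ and $W$ are $O(1/n)$. The estimates below reproduce these assumptions with a margin, so they persist by continuity.

Equation (1) then gives $|u|^2\le CU$. The flux balance gives $|D|\le CD_{\rm th}$, and $|u|^2\le C\Gamma U$ at both ends. Moreover, the transfer matrix over any $j$ cells, with or without $W$, has norm at most $e^{\gamma j+o(n)}$. To see this, split it into pieces of large fixed length and apply the law of large numbers to their log-norms, which $W$ and the detuning change by $O(1/n)$ each.

Consequently $u/\sqrt U$ is exponentially small outside the central $4nw^{-2/3}$ cells. Inside them it solves the passive equation with residual $O(1/n)$. By (I), the probability that this stretch has two levels near the window within $\Lambda/n$ of each other is $O(\Lambda w^{-1/3})$. Expanding in its modes gives $u=\sqrt U[\psi+O(1/\Lambda)]$ in $L^2$, for arbitrary $\Lambda$. Equation (17) then gives $\omega=\omega_*-\kappa U+o(1/n)$ once more.

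We now show that $\omega$ cannot equal the frequency $\Omega$ of the outer-part mode associated with $s_j'$. By Eq. (12), with probability close to one for small $y$, this mode is centered at least $2yn$ cells from both ends of the outer part. Consider the $j$ cells from the open end to a point $yn$ cells past its center.

Applied to that mode, Eqs. (13) and (15) bound the passive transfer matrix at $\Omega$ over these cells by $e^{\gamma j-2\gamma yn+o(n)}$. For large $w$ we have $|W|\le e^{-\gamma yn}$ on them. By the Duhamel formula, the full transfer matrix is at most $e^{\gamma j-\gamma yn+o(n)}$. Continuing to the center gives

$$
|u(x_c)|\le\sqrt U\,\exp[-\gamma(y-2w^{-2/3})n+o(n)] .
$$

The same bound holds throughout the central block, which contradicts $u\approx\sqrt U\psi$. Thus $\omega$ never reaches $\Omega$, and $U_p\le U_0s_j'/N+o(1)<U_0$.

Finally, let $\chi>0$ with $\tau_0$ fixed. Then $\eta$ is exponentially large, and Eq. (4) exceeds $p$ already at $U=2p/\eta$. This completes the proof of Result B.

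We now compare these results with the rules of Ref. [4]. Equation (3) gives the same direction of frequency shift as was found there. It also shows that the participation ratio $(\int|u|^2)^2/\int|u|^4$ changes only by $o(1)$, and the index contrast only by $O(1/n)$. The leakage nevertheless changes by a factor of order one. The barrier acts as a random version of the dispersive mirror of Ref. [7].

The full law of this factor follows by including the points inside $[0,s]$. They contribute the density $s/[8\nu\cosh^2(\xi/4)]$, and we obtain

$$
\big\langle e^{iq\ln R(s)}\big\rangle=\exp\Big[\frac{2\pi s}{\nu}\big(i\beta q-q\tanh\pi q\big)\Big].\tag{20}
$$

For $s\ll1$ this reduces to a Cauchy law, in agreement with Refs. [10,11]. For $N\ll1$ and $\mu=0$, Eq. (7) becomes $P=\frac12-\frac1\pi\arctan\beta$.

The response time enters Eq. (7) at given $N$ only through $\mu$, so the crossover lies at $\tau_*$ rather than $\tau_c$. For the shift of 1–2 Å at 389 nm quoted in Ref. [4], Eq. (6) gives $\tau_*\approx2\times10^{-4}\tau_c$. Throughout $\tau_*\ll\tau_0\ll\tau_c$, a fast nonlinearity has the same statistics as a slow one. For $\chi>0$ the lagging $2\omega$ component of $G$ absorbs energy, so $\mu\ge0$. If in addition $\gamma'\ge0$, then $P\le e^{-N}/2$ at every $\mu$.

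The simulations of Ref. [4] used 50 layers and a pulsed pump, and our limit does not explain the sign reversal seen in them. We have not treated dynamical stability, mode competition, harmonic generation, or noise-induced jumps between families of solutions.

For pulses we can make one further statement within rate equations, which we assume rather than derive. In scaled units and for $\mu=0$, take $\dot U=[g-R(G)]U$, $\dot g=-gU$ and $\tau_0\dot G=U-G$, with $G(0)=0$. In terms of the fluence $X=\int U\,dt$,

$$
U=U(0)+g(0)(1-e^{-X})-\int_0^XR(G)\,dX' .
$$

If $R<1$ over the range swept, both the peak and the emitted energy increase, for every finite $\tau_0$. If $R>1$, both decrease. For small shifts, the sign of the effect on a pulse therefore obeys the same Cauchy law.

In conclusion, the Kerr effect changes the stationary output of a long random laser by tuning the mode relative to the other resonances of the sample. The leakage follows the random function (5), and the output is enhanced with the probability (7). At a given shift in mean spacings, the disorder enters only through $\beta$. The change of mode size plays no role in this limit, and a fast positive nonlinearity does not guarantee a larger output.

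---

[1] C. Vanneste and P. Sebbah, Phys. Rev. Lett. **87**, 183903 (2001); X. Jiang and C. M. Soukoulis, Phys. Rev. E **65**, 025601 (2002).

[2] H. E. Türeci, A. D. Stone and B. Collier, arXiv:cond-mat/0605673; L. Ge, Y. D. Chong and A. D. Stone, arXiv:1008.0628.

[3] P. Stano and P. Jacquod, arXiv:1210.6462; see also arXiv:2201.09386.

[4] B. Liu, A. Yamilov, Y. Ling, J. Y. Xu and H. Cao, Phys. Rev. Lett. **91**, 063903 (2003).

[5] I. V. Shadrivov *et al.*, arXiv:0912.3763.

[6] A. Mostafazadeh, arXiv:1303.4874.

[7] S. Pontula, J. Sloan, N. Rivera and M. Soljačić, arXiv:2212.07300.

[8] K. Y. Bliokh *et al.*, Phys. Rev. Lett. **101**, 133901 (2008).

[9] Y. V. Fyodorov and D. V. Savin, arXiv:1201.3357.

[10] S. A. van Langen, P. G. Silvestrov and C. W. J. Beenakker, Superlattices Microstruct. **23**, 691 (1998).

[11] M. Aizenman and S. Warzel, arXiv:1312.7769.

[12] P. Bougerol and J. Lacroix, *Products of Random Matrices with Applications to Schrödinger Operators* (Birkhäuser, 1985); J. Tsay, Taiwanese J. Math. **3**, 291 (1999).

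[13] S. A. Molchanov, Commun. Math. Phys. **78**, 429 (1981); N. Minami, *ibid.* **177**, 709 (1996); R. Killip and M. Stoiciu, Duke Math. J. **146**, 361 (2009).

[14] D. J. Thouless, J. Phys. C **5**, 77 (1972).

[15] H. Kunz and B. Souillard, Commun. Math. Phys. **78**, 201 (1980).

[16] F. E. Browder, Summa Brasil. Math. **4**, 183 (1960).
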